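\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\hatF}{\widehat{F}}
\newcommand{\hatQ}{\widehat{Q}}
\newcommand{\hatS}{\widehat{S}}
\newcommand{\hatP}{\widehat{P}}
\newcommand{\bdry}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mobius}{M\"{o}bius }

\begin{document}

\title{Genus 2 Heegaard splittings from Dehn surgeries of distance at least 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a Dehn surgery of distance $\Delta\ge4$ on a hyperbolic knot in $S^3$ has a 1- or 2-sided Heegaard splitting of genus $2$. We show that the dual knot is $0$-bridge or $1$-bridge with respect to some such splitting. This removes the exceptional case, involving Dyck's surface, from a theorem of Baker, Gordon and Luecke whenever $\Delta\neq3$. For $\Delta\ge6$ the conclusion holds for every splitting, and for some 2-sided splitting it holds without hyperbolicity. For $\Delta\ge8$ we determine which hyperbolic knots have a surgery of genus $2$. In arbitrary genus $g$, the dual of a non-cabled knot is isotopic into every Heegaard surface once $\Delta\ge4g$.
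\end{abstract}

\maketitle

\section{Introduction}

Fix a knot $K'$ in $S^3$ with exterior $E$ and meridian $\mu$, and a slope $\gamma=p/q$ on $\bdry E$ with $q>0$. Write $M=K'(\gamma)$ for the surgered manifold, $K\subset M$ for the core of the filling solid torus, and $\Delta=\Delta(\gamma,\mu)=q$. We study the position of $K$ relative to a Heegaard surface of $M$. The knot $K$ is \emph{$0$-bridge} if it is isotopic into the surface, and \emph{$1$-bridge} if it can be isotoped to meet each handlebody in one boundary parallel arc.

For hyperbolic $K'$ and a surface of genus $g$, the work of Rieck \cite{R} implies that $K$ is $0$-bridge when $\Delta\ge18(g+1)$. For $\Delta\ge2$, Baker, Gordon and Luecke \cite{BGL2} bound the bridge number of $K$ by $10581(g-1)+394$. That bound assumes that the splitting is strongly irreducible, that $\gamma$ is not a boundary slope, and that $M$ is not one of certain Seifert fiber spaces.

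In genus $2$ the same authors obtain far more. A \emph{Dyck's surface} is a connected sum of three projective planes. It defines a \emph{1-sided} genus $2$ splitting if its exterior is a handlebody. In that case $1$-bridge means that $K$ meets the surface once and meets the handlebody in a boundary parallel arc.

\begin{thm}[{\cite[Theorem 2.4]{BGL}}]\label{thm:BGL}
Suppose $K'$ is hyperbolic, $\Delta\ge3$, and $M$ has a 1- or 2-sided genus $2$ Heegaard splitting. Then at least one of the following holds.
\begin{enumerate}
\item $K$ is $0$-bridge or $1$-bridge for some 1- or 2-sided genus $2$ splitting.
\item There is a Dyck's surface in $M$ whose regular neighborhood has boundary incompressible in $M$, and $K$ can be isotoped to lie on this surface or to meet it once.
\end{enumerate}
\end{thm}

Alternative (2) gives no bound on the bridge number of $K$ or the tunnel number of $K'$. It can arise for odd $\Delta$, and it is suggested in \cite{BGL} that it should be unnecessary. We confirm this for every $\Delta$ other than $3$.

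\begin{thm}\label{thm:main}
Suppose $K'$ is hyperbolic, $\Delta\ge4$, and $M$ has a 1- or 2-sided genus $2$ Heegaard splitting. Then $K$ is $0$-bridge or $1$-bridge for some 1- or 2-sided genus $2$ splitting of $M$, and $K'$ has tunnel number at most $2$.

If $\Delta\ge6$ then $K$ is $0$-bridge or $1$-bridge for every such splitting. If $\Delta\ge8$ then $K$ is $0$-bridge for every such splitting.
\end{thm}

For 2-sided splittings, Rieck's bound gives the last statement only when $\Delta\ge54$. Satellite knots are left aside in \cite{BGL}. Our method covers them when $\Delta\ge6$.

\begin{thm}\label{thm:allknots}
Let $K'$ be any knot in $S^3$, and suppose $\Delta\ge6$ and $M$ has a 2-sided genus $2$ Heegaard splitting. Then $K$ is $0$-bridge or $1$-bridge for some such splitting, and $K'$ has tunnel number at most $2$. If $\Delta\ge8$ then $K$ is $0$-bridge for some such splitting.
\end{thm}

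Both theorems rest on an inequality valid in every genus. Call $K'$ \emph{non-cabled} if it is non-trivial and is neither a torus knot nor a cable knot.

\begin{thm}\label{thm:genus}
Suppose $K'$ is non-cabled and $\Delta\ge4$. Take any 2-sided Heegaard splitting of $M$ of genus $g\ge1$. Either $K$ is $0$-bridge, or in a thin position of $K$ every thick level meets $K$ in at most
\[
\frac{2(4\Delta+1)}{\Delta^2-3\Delta-1}\,(g-1)
\]
points. In particular, $K$ is $0$-bridge or $1$-bridge if $\Delta\ge2g+2$, and $K$ is $0$-bridge if $\Delta\ge4g$.
\end{thm}

If $\gamma$ is not a boundary slope then thin position is bridge position \cite[Lemma 2.2]{BGL}, so the bridge number of $K$ is at most $17(g-1)/3$ for all $\Delta\ge4$. Also, a knot that is $0$-bridge or $1$-bridge for a genus $g$ splitting has tunnel number at most $g$. It is asked in \cite{BGL,BGL2} whether the tunnel number of $K'$ is always at most the Heegaard genus $g$ of a non-trivial surgery. Theorem~\ref{thm:genus} answers this positively for non-cabled knots when $\Delta\ge2g+2$.

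The introduction of \cite{BGL} describes two sources of genus $2$ surgeries of large distance. From distance $8$ on there are no others.

\begin{cor}\label{cor:class}
Suppose $K'$ is hyperbolic and $\Delta\ge8$. Then $M$ has Heegaard genus $2$ if and only if either
\begin{enumerate}
\item $K'$ has tunnel number one, or
\item $K'$ lies on a genus $2$ Heegaard surface of $S^3$ with a surface slope $\sigma$ such that $\Delta(\sigma,\gamma)=1$.
\end{enumerate}
\end{cor}

One would like the first assertion of Theorem~\ref{thm:allknots} for all $\Delta\ge2$. We do not prove this. Alternative (2) of Theorem~\ref{thm:BGL} is not eliminated when $\Delta=3$, the case $\Delta=2$ is untouched, and satellite knots are not treated for $\Delta\le5$.

\subsection{Sketch of the argument}

As in \cite{BGL}, we intersect a Heegaard surface meeting $K$ in $t$ points with a level sphere in $S^3$, and find a great web $\Lambda$ in the graph on the sphere. Instead of analyzing the small faces of $\Lambda$, we count the parallelism classes that its edges occupy on the Heegaard surface.

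An argument of Gordon and Litherland \cite{GLi}, applied inside the web, shows that each class contains fewer edges of $\Lambda$ than $\Lambda$ has vertices. This forces about $(\Delta+1)t/2$ classes, while a genus $g$ surface has room for only $2t+4g-4$. That is Theorem~\ref{thm:genus}.

In genus $2$ the count leaves one new case, $\Delta=5$ and $t=4$, where the classes cut the Heegaard surface into quadrilaterals. There we show that every class borders a bigon on one fixed side of the surface, which leaves no room for a bridge disk on that side. Theorem~\ref{thm:BGL} is used only when $\Delta$ is $4$ or $5$.

\subsection{Notation}

We write $N(\cdot)$ for a regular neighborhood. Heegaard splittings are 2-sided unless stated otherwise. Results in \cite{BGL} are numbered as in the arXiv version.

\section{Thin position, great webs, and the proofs of the main theorems}\label{sec:setup}

\subsection{Thin position and the graphs $G_Q$, $G_F$}

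We use thin position with respect to a Heegaard splitting as in \cite{Ga} and \cite[Section 2.1]{BGL}. A \emph{thick level} is a regular level such that the nearest critical point of $K$ below it is a minimum and the nearest one above it is a maximum. On each side of a thick level some arc of $K$ has a bridge disk. If every thick level meets $K$ twice, then $K$ is $1$-bridge.

Let $\hatF\subset M$ be a closed, connected, orientable, separating surface of genus $g\ge1$ that meets $K$ transversely in $t>0$ points. Let $\hatQ\subset S^3$ be a sphere meeting $K'$ transversely in $u>0$ points. Put $F=\hatF\cap E$ and $Q=\hatQ\cap E$. We call $(F,Q)$ an \emph{essential pair} if $F$ and $Q$ are transverse, their boundaries meet minimally, and
\begin{itemize}
\item[(*)] no arc of $F\cap Q$ is boundary parallel in $F$ or in $Q$;
\item[(**)] no closed curve of $F\cap Q$ bounds disks in both $F$ and $Q$.
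\end{itemize}

\begin{lemma}[{\cite[Theorem 6.2]{R}}, as stated in {\cite[Section 2]{BGL2}}]\label{lem:pair}
Suppose $K'$ is non-trivial and $K$ is not $0$-bridge for a given Heegaard splitting. If $\hatF$ is any thick level of a thin position of $K$, then $F$ belongs to an essential pair.
\end{lemma}

The arcs of $F\cap Q$ are the edges of graphs $G_F\subset\hatF$ and $G_Q\subset\hatQ$, whose vertices are the disks capping off $F$ and $Q$. Number the vertices by $\Z/t$ and $\Z/u$ in order along $K$ and $K'$. Each edge end is labeled by the vertex of the other graph on which it lies. Thus each label occurs $\Delta$ times around each vertex.

Two vertices are \emph{parallel} if the corresponding boundary curves are coherently oriented on $\bdry E$. For $G_F$ this means that their numbers have the same parity. By the Parity Rule, an edge joins parallel vertices in exactly one of the two graphs.

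Two edges are \emph{parallel in $F$} if they cut off a rectangle from $F$. The equivalence classes are the \emph{edge classes}. If a class joins anti-parallel vertices $x$ and $y$, then its successive edges have consecutive labels at $x$, and
\begin{equation}\label{eq:step}
(\text{label at }y)-(\text{label at }x)\in\Z/u\quad\text{is constant on the class.}
\end{equation}

Let $\Lambda$ be a connected subgraph of $G_Q$ whose vertices are all parallel. A \emph{ghost label} is an edge end at a vertex of $\Lambda$ whose edge is not in $\Lambda$. We call $\Lambda$ a \emph{great web} if it has at most $t+2g-2$ ghost labels, and some component $U$ of $\hatQ-\Lambda$ has the property that $G_Q$ meets $D_\Lambda=\hatQ-U$ exactly in $\Lambda$. The faces of $\Lambda$ other than $U$ are \emph{ordinary}.

\begin{lemma}[{\cite[Theorem 6.1]{Go}}; see {\cite[Lemma 5.1]{BGL}} and {\cite[Section 2]{BGL2}}]\label{lem:web}
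If $(F,Q)$ is an essential pair and $\Delta>1+(2g-2)/t$, then $G_Q$ contains a great web.
\end{lemma}

We also use the following known facts.
\begin{itemize}
\item[(F1)] If $K'$ is non-cabled, no primitive element of $\pi_1(\bdry E)$ is a proper power in $\pi_1(E)$ \cite{Si}.
\item[(F2)] If $K'$ is hyperbolic and $\Delta\ge3$, then $M$ is irreducible \cite{GL1}, has non-cyclic fundamental group \cite{CGLS}, and is atoroidal \cite{GL4}. In particular $M$ contains no projective plane, and its genus $2$ splittings are strongly irreducible.
\item[(F3)] (Handle addition, \cite[Lemma 2.1.1]{CGLS}.) Let $X$ be an irreducible $3$-manifold whose boundary is connected, compressible and of genus at least $2$. Let $\alpha\subset\bdry X$ be a simple closed curve with $\bdry X-\alpha$ incompressible. Then attaching a $2$-handle along $\alpha$ gives a manifold with incompressible boundary.
\end{itemize}

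\subsection{Proofs of the main theorems}

The following is proved in section~\ref{sec:count}.

\begin{prop}\label{prop:count}
If $K'$ is non-cabled, $\Delta\ge4$, and $(F,Q)$ is an essential pair, then
\[
(\Delta^2-3\Delta-1)\,t\le2(4\Delta+1)(g-1).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
The bound is Lemma~\ref{lem:pair} together with Proposition~\ref{prop:count}. It is a non-increasing function of $\Delta\ge4$. At $\Delta=2g+2$ and at $\Delta=4g$ its values are
\[
2\cdot\frac{8g^2+g-9}{4g^2+2g-3}<4
\qquad\text{and}\qquad
2\cdot\frac{16g^2-15g-1}{16g^2-12g-1}<2.
\]
A thick level meets $K$ in a positive even number of points, so the last two assertions follow.
\end{proof}

For reference, when $g=2$ Proposition~\ref{prop:count} gives
\begin{equation}\label{eq:g2}
t\le4\ \text{ if }\Delta\ge5,\qquad t\le2\ \text{ if }\Delta\ge6,\qquad\text{and no essential pair if }\Delta\ge8.
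\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $M$ contains a Dyck's surface then $H_1(M;\Z/2)\ne0$, so $p$ is even and $\Delta$ is odd. Hence for $\Delta=4$ the theorem follows from Theorem~\ref{thm:BGL}.

Let $\Delta\ge5$. All assertions about a given 1-sided splitting follow from Proposition~\ref{prop:dyck}. For $\Delta\ge6$, those about a given 2-sided splitting follow from Theorem~\ref{thm:genus}. If $\Delta=5$ and $M$ has a 2-sided genus $2$ splitting, then either alternative (1) of Theorem~\ref{thm:BGL} holds, or $M$ contains an incompressible orientable surface of genus $2$. In the second case Proposition~\ref{prop:five} applies.

The bound on tunnel number follows from the bound on bridge number, as in \cite[Theorem 2.4]{BGL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:allknots}]
Apply Theorem~\ref{thm:genus} if $K'$ is non-cabled, and Proposition~\ref{prop:cable} otherwise.
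\end{proof}

\section{Edge classes of a great web}\label{sec:count}

In this section $K'$ is non-cabled and $(F,Q)$ is an essential pair. The first lemma is an algebraic form of the cabling argument of \cite[Section 5]{GLi}.

\begin{lemma}\label{lem:cycle}
Let $e_1,\dots,e_m$, with $m\le u$, be successive edges of an edge class joining anti-parallel vertices $x,y$ of $G_F$. No cycle of $G_Q$ made from these edges bounds a disk in $\hatQ$ without vertices in its interior.
\end{lemma}

\begin{proof}
By \eqref{eq:step} we may renumber so that $e_j$ has label $j$ at $x$ and label $j+c$ at $y$, where $0\le c<u$. In $G_Q$ the edge $e_j$ runs from vertex $j$ to vertex $j+c$, so a cycle follows an orbit of $j\mapsto j+c$ on $\Z/u$.

Suppose a cycle bounds a disk without interior vertices. This gives a disk $D\subset Q$ whose boundary consists alternately of edges $e_j$ and arcs of $\bdry Q$, its corners. If $c=0$ the cycle is a loop and $D$ contradicts (*). So $c>0$, and the cycle has length $n=u/\gcd(c,u)\ge2$.

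Identify $\bdry E$ with $\R^2/\Z^2$ so that vertex $j$ of $G_Q$ is the horizontal circle at height $j/u$ and $\bdry F$ is straight. The rectangle in $F$ from $e_1$ to $e_m$ meets $\bdry E$ in two segments $I_x$ and $I_y$. Lift them to $\R^2$ so that the ends of $e_j$ have heights $j/u$ and $(j+c)/u$ respectively.

The vertices of the cycle are parallel, so all corners of $D$ run in the same horizontal direction. The corner following $e_j$ lifts to a horizontal arc starting on $I_y$. If $j+c\le u$, it ends on the first translate of $I_x$ by $\Z\times\{0\}$ that it meets. If $j+c>u$, it ends on the first translate by $\Z\times\{1\}$. The segments lie on distinct parallel lines, so the translate depends only on which case holds. Both cases occur along the cycle.

Take a base point in $I_x$. Let $\alpha,\beta\in\pi_1(E)$ be the loops that cross the rectangle and return by a corner of the first or second kind. Then $\alpha^{-1}\beta$ lies in $\pi_1(\bdry E)$ and has vertical coordinate $1$, so it is primitive there.

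The disk $D$ gives a relation $W(\alpha,\beta)=1$. The word $W$ records the visits of an orbit of $j\mapsto j+c$ to the intervals $[1,u-c]$ and $[u-c+1,u]$. It is therefore the cutting sequence of a line of rational slope, and so is a primitive element of the free group on $\alpha,\beta$ \cite{OZ}. Its exponent sums $n_\alpha,n_\beta$ are coprime and add up to $n$.

It follows that $\langle\alpha,\beta\mid W\rangle$ is infinite cyclic, with a generator $z$ such that $\alpha=z^{n_\beta}$ and $\beta=z^{-n_\alpha}$. Thus $\alpha^{-1}\beta=z^{-n}$ in $\pi_1(E)$, contrary to (F1).
\end{proof}

Now let $\Lambda$ be a great web, with $V$ vertices and $\ell$ ghost labels. By the Parity Rule each of its edges joins an odd vertex of $G_F$ to an even one.

\begin{lemma}\label{lem:width}
Consider an edge class joining anti-parallel vertices $x,y$ of $G_F$.
\begin{enumerate}
\item Its edges have distinct labels at $x$, and distinct labels at $y$.
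\item At most $V-1$ of its edges belong to $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
If the class had $u$ successive edges, they would form disjoint cycles through all the vertices of $G_Q$. An innermost cycle would contradict Lemma~\ref{lem:cycle}. So the class has fewer than $u$ edges, which gives (1).

Suppose $V$ of its edges lie in $\Lambda$. By (1), each vertex of $\Lambda$ occurs exactly once as a label at $x$ and exactly once as a label at $y$ on these edges. They therefore form disjoint cycles through all the vertices of $\Lambda$. Every vertex of $G_Q$ in $D_\Lambda$ belongs to $\Lambda$, so a cycle innermost in $D_\Lambda$ contradicts Lemma~\ref{lem:cycle}.
\end{proof}

Let $k$ be the number of edge classes that contain an edge of $\Lambda$.

\begin{lemma}\label{lem:k}
If $\Delta t>t+2g-2$, then
\[
(\Delta+1)t-\frac{\ell}{\Delta}\ \le\ 2k\ \le\ 4t+8g-8 .
\]
If the second inequality is an equality, then representatives of the $k$ classes cut $F$ into quadrilaterals, that is, disks meeting $\bdry F$ in four arcs.
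\end{lemma}

\begin{proof}
Choose one edge from each of the $k$ classes. With the $t$ vertices, they form a bipartite graph in $\hatF$ with no two edges parallel. As $g\ge1$, each disk face has at least four sides, so there are at most $k/2$ disk faces. Hence $2-2g\le t-k+k/2$. Equality forces every face to be a disk with four sides. This proves the statements about the upper bound.

Since $\ell<\Delta t$, the web has an edge, and so $V\ge2$ by Lemma~\ref{lem:width}(2). Let $\ell_x$ be the number of ghost labels equal to $x$, and let $n_x$ be the number of the $k$ classes incident to vertex $x$ of $G_F$. Exactly $\Delta V-\ell_x$ edges of $\Lambda$ are incident to $x$. Lemma~\ref{lem:width}(2) gives
\begin{equation}\label{eq:nx}
n_x\ \ge\ \frac{\Delta V-\ell_x}{V-1}\ =\ \Delta+\frac{\Delta-\ell_x}{V-1}.
\end{equation}
If $V-1<\Delta$, summing over $x$ gives
\[
2k\ \ge\ \Delta t+\frac{\Delta t-\ell}{V-1}\ \ge\ \Delta t+\frac{\Delta t-\ell}{\Delta},
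\]
as required.

If $V-1\ge\Delta$, then $n_x\ge\Delta+1-\ell_x/\Delta$ for each $x$. For $\ell_x<\Delta$ this holds because $n_x$ is an integer greater than $\Delta$, and for $\ell_x\ge\Delta$ it follows directly from \eqref{eq:nx}. Now sum over $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
If $(\Delta-1)t\le2g-2$ we are done, since $\Delta^2-3\Delta-1\le(\Delta-1)(4\Delta+1)$. Otherwise Lemma~\ref{lem:web} provides a great web, and Lemma~\ref{lem:k} gives
\[
(\Delta+1)t-\frac{t+2g-2}{\Delta}\le4t+8g-8 .
\]
Multiply by $\Delta$ and rearrange.
\end{proof}

\section{Dyck's surfaces and 1-sided splittings}\label{sec:dyck}

Theorem 7.2 of \cite{BGL} produces some Dyck's surface meeting $K$ once. We need such a statement for a prescribed surface. Bounds of the same kind for closed non-orientable surfaces were obtained by Matignon and Sayari \cite{MaS}.

\begin{prop}\label{prop:dyck}
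Suppose $K'$ is hyperbolic, $\Delta\ge5$, and $\hatS\subset M$ is a Dyck's surface into which $K$ is not isotopic. Then $\Delta\le7$, and $K$ can be isotoped to meet $\hatS$ once. If $\hatS$ defines a 1-sided splitting, then $K$ is $1$-bridge for it.
\end{prop}

The last step follows the proof of \cite[Corollary 7.14]{BGL}. We isolate it first.

\begin{lemma}\label{lem:arc}
Suppose $K'$ is hyperbolic and $\Delta\ge3$. Let $H\subset M$ be a handlebody meeting $K$ in one properly embedded arc $\kappa$. Put $X=H\cap E$, and let $\alpha\subset\bdry X$ be a meridian of $\kappa$. If $X$ contains a properly embedded disk $f$ whose boundary has non-zero algebraic intersection with $\alpha$, then $\kappa$ is boundary parallel in $H$.
\end{lemma}

\begin{proof}
Induct on the genus of $H$. If $H$ is a ball, then the annulus $\bdry H\cap E$ is boundary parallel in $E$, because $K'$ is hyperbolic. As $M\ne S^3$, the parallelism lies in $H$, so $\kappa$ is boundary parallel.

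Let $H$ have positive genus. The manifold $X$ is irreducible, $f$ compresses $\bdry X$, and attaching a $2$-handle along $\alpha$ gives $H$, whose boundary is compressible. By (F3), $\bdry X-\alpha$ has a compressing disk $D$. We regard $D$ as a disk in $H$ missing $\kappa$. Let $H'$ be the component of $H$ cut along $D$ that contains $\kappa$. It is a handlebody of smaller genus. (If $\bdry D$ is trivial in $\bdry H$, it encloses both ends of $\kappa$, and $H'$ is a ball.)

Surger $f$ along $D$ until the resulting disks miss $D$. The sum of their algebraic intersections with $\alpha$ is unchanged, so one of them satisfies the hypothesis in $H'$. By induction $\kappa$ is boundary parallel in $H'$, hence in $H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dyck}]
Isotope $K$ to meet $\hatS$ transversely in the least possible number $s$ of points, and put $S=\hatS\cap E$. The number $s$ is odd, since otherwise tubing along $K$ would give a closed non-orientable surface in $S^3$. A compression of $\hatS$ would produce a projective plane, so by (F2) there is none.

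By thin position \cite[Lemma 4.4]{Ga}, there is a meridional planar surface $Q$ such that no arc of $S\cap Q$ is boundary parallel in $S$. Suppose a closed curve of $S\cap Q$ bounds a disk in $Q$, and take an innermost one. It bounds a disk in $\hatS$. This disk misses $K$, by the minimality of $s$ and the irreducibility of $M$. So the curve can be removed by an isotopy in $E$, and we may assume there are no such curves.

An outermost arc of $S\cap Q$ that is boundary parallel in $Q$ would now reduce $s$ if $s>1$, and would guide an isotopy of $K$ into $\hatS$ if $s=1$. So there are no such arcs.

Let $\hatF$ be the boundary of a thin regular neighborhood of $\hatS$. It is a separating surface of genus $2$ with $t=2s$, and $(F,Q)$ is an essential pair. By \eqref{eq:g2} we have $\Delta\le7$ and $s\le2$, so $s=1$.

Suppose the exterior $H$ of $\hatS$ is a handlebody. By Lemma~\ref{lem:web} there is a great web, with $V$ vertices and at least $\Delta V-2$ edges. It has at least $(\Delta-1)V-1$ ordinary faces, and their interiors miss $F$. Only $\Delta V$ corners lie on the side of $\hatF$ containing $\hatS$, and each face has at least two corners. Since $(\Delta-1)V-1>\Delta V/2$, some ordinary face $f$ lies in $H$.

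The vertices of the web are parallel, so all corners of $f$ run along $K\cap H$ in the same direction. Lemma~\ref{lem:arc} now shows that $K$ is $1$-bridge.
\end{proof}

\section{When $\Delta=5$ and $t=4$}\label{sec:five}

\begin{prop}\label{prop:five}
Suppose $K'$ is hyperbolic, $\Delta=5$, and $M$ has Heegaard genus $2$ and contains an incompressible orientable surface of genus $2$. Then $K$ is $0$-bridge or $1$-bridge for some genus $2$ splitting of $M$.
\end{prop}

Throughout this section we assume that the proposition fails. Put $K$ in thin position for a genus $2$ splitting. Some thick level $\hatF$ meets $K$ more than twice, so it has $t=4$ by Lemma~\ref{lem:pair} and \eqref{eq:g2}. Take an essential pair $(F,Q)$ and a great web $\Lambda$. Then $\ell\le6$, and Lemma~\ref{lem:k} reads $24-6/5\le2k\le24$. Therefore
\begin{equation}\label{eq:quad}
\text{the edges of $\Lambda$ occupy $12$ classes, which cut $F$ into quadrilaterals.}
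\end{equation}
Every closed curve of $F\cap Q$ is then trivial in $F$. By (**), the interiors of the ordinary faces of $\Lambda$ miss $F$.

Write $M=H_B\cup_{\hatF}H_W$. We name the sides so that the arcs $(12)$ and $(34)$ of $K$ lie in $H_B$, and rename them if the labels are shifted. A bigon face of $\Lambda$ is an \emph{SC} (Scharlemann cycle) if both its corners run along the same arc of $K$. Otherwise it is \emph{mixed}.

We use the surfaces of \cite[Section 4.2]{BGL}. Extending the corners of an SC radially to $K$ gives a \mobius band, properly embedded in $H_B$ or $H_W$, which contains that arc of $K$ as a spanning arc. Two mixed bigons flanking an SC extend in the same way to an annulus in the other handlebody. The union of the annulus and the \mobius band is again a \mobius band.

Let $B$ be a \mobius band properly embedded in a genus $2$ handlebody $H$. Then $B$ is boundary compressible, and cutting $H$ along $B$ gives a genus $2$ handlebody \cite[Section 6.4]{BGL}. In particular every spanning arc of $B$ is boundary parallel in $H$. The core of $B$ has intersection number $1$ with $B$ modulo $2$, so it is non-zero in $H_1(H)$. Hence so is $\bdry B$.

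\subsection{Families of parallel edges}

A \emph{family} is a maximal sequence of edges of $\Lambda$ in which successive edges cobound a bigon face. Along a family the labels increase at one end and decrease at the other, and the two labels of each edge have opposite parity. As $t=4$, the bigons of a family are alternately SCs and mixed.

\begin{lemma}\label{lem:four}
Every family has at most four edges.
\end{lemma}

\begin{proof}
Suppose $e_1,\dots,e_5$ are successive edges of a family. After reversing their order and shifting labels if necessary, their labels are $1,2,3,4,1$ at one end and $4,3,2,1,4$ at the other. We obtain:
\begin{itemize}
\item a \mobius band $B\subset H_W$ containing the arc $(23)$, with boundary $a_1=e_2\cup e_3$;
\item a \mobius band $B'\subset H_W$ containing $(41)$ and disjoint from $B$, with boundary $e_4\cup e_5$;
\item an annulus $A\subset H_B$ containing $(12)$ and $(34)$, with boundary $a_1\cup a_2$, where $a_2=e_1\cup e_4$.
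\end{itemize}
The curve $a_1$ bounds no disk in $H_W$, being non-zero in $H_1(H_W)$. It bounds no disk in $H_B$, since $M$ contains no projective plane.

We claim that $A$ does not separate $H_B$. Let $\bdry_i$ be the component of $\bdry F$ at vertex $i$. Give $\bdry_1$ and $\bdry_4$ a common circle coordinate by following the curves of slope $\mu$ through $\bdry_2$ and $\bdry_3$. Continuing from $\bdry_4$ on to $\bdry_1$ adds a constant $r$. For suitable $\theta$ and $\theta'$, the ends of $e_1,e_4,e_5$ therefore have coordinates
\[
\theta,\ \ \theta',\ \ \theta+r\quad\text{on }\bdry_1,
\qquad\qquad
\theta',\ \ \theta,\ \ \theta'-r\quad\text{on }\bdry_4 .
\]
The reflection $z\mapsto\theta+\theta'-z$ takes the first triple to the second. Since vertices $1$ and $4$ are anti-parallel, the three edges occur in the same cyclic order around both vertices, with respect to the orientation of $\hatF$.

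A neighborhood of $e_1\cup e_4\cup e_5$ in $\hatF$ is thus a once-punctured torus, in which $\bdry B'$ and $a_2$ have intersection number $1$. As $\bdry B'$ misses $a_1$, the class of $\bdry A$ in $H_1(\hatF;\Z/2)$ is non-zero. This proves the claim.

The annulus $A$ is incompressible in $H_B$. Boundary compressing it gives a non-separating disk disjoint from $A$. Cutting $H_B$ along this disk gives a solid torus $T$, around which $a_1$ winds $n\ge1$ times.

Suppose $n\ge2$. Then $Y=T\cup N(B)$ is Seifert fibered over the disk with exceptional fibers of orders $2$ and $n$. By (F2), either the exterior of $Y$ is a solid torus or $Y$ lies in a ball.

In the first case $M$ is Seifert fibered over the sphere with at most three exceptional fibers. Since $H_1(M)$ is finite, $M$ is then non-Haken, contrary to hypothesis. In the second case $a_1$ lies in a ball. But in a manifold other than $S^3$, a curve on a strongly irreducible Heegaard surface that lies in a ball bounds a disk in one of the handlebodies \cite[Lemma 3.3]{BGL}. We have seen that $a_1$ does not.

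So $n=1$, and $a_1$ is primitive in $H_B$. Following \cite{BGL}, we move $N(B)$ across $\hatF$. Both $H_B\cup N(B)$ and its exterior are genus $2$ handlebodies. The knot $K$ meets the first in a spanning arc of the \mobius band $A\cup B$, and the second in a spanning arc of $B'$. Thus $K$ is $1$-bridge for this splitting, contrary to assumption.
\end{proof}

\subsection{A vertex with five families}

\begin{lemma}\label{lem:vertex}
Some vertex $v$ of $\Lambda$ has no ghost labels and meets exactly five families. Each of these has four edges, and they join $v$ to five distinct vertices other than $v$.
\end{lemma}

\begin{proof}
Let $\overline\Lambda$ be the graph obtained by replacing each family with one edge. Each vertex has $20$ labels. By Lemma~\ref{lem:four}, a vertex with at most three ghost labels has valence at least $5$ in $\overline\Lambda$. It is enough to find a vertex without ghost labels, of valence at most $5$ in $\overline\Lambda$, that meets no loop or multiple edge. We use the fact that a simple planar graph with at least three vertices has at least three vertices of valence at most $5$.

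Suppose $\overline\Lambda$ is simple. Add a vertex in the outside face, and join it once to each vertex that has a ghost label. A vertex with one, two or three ghost labels now has valence at least $6$. Since $\ell\le6$, at most one vertex has more than three ghost labels. Hence some vertex of $\Lambda$ without ghost labels has valence at most $5$.

Otherwise, choose a cycle of length $1$ or $2$ in $\overline\Lambda$ that is innermost in $D_\Lambda$. The disk it bounds has a vertex in its interior, because $\overline\Lambda$ has no ordinary monogon or bigon face. Interior vertices have no ghost labels. The edges with an endpoint in the interior form a simple graph, with at least six vertices. At most two of these vertices lie on the cycle, so some interior vertex has valence at most $5$.
\end{proof}

The five families at $v$ all carry the same sequence of labels at $v$, which we may take to be $1,2,3,4$. Every edge at $v$ then lies on one of ten disjoint bigons in $H_B$, those at the $(12)$- and $(34)$-corners of $v$.

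At its other end a family has labels $2,1,4,3$ (type I) or $4,3,2,1$ (type II). A family of type I has two edges with label pair $\{1,2\}$ and two with label pair $\{3,4\}$, and its bigons in $H_B$ are SCs. A family of type II has two edges with label pair $\{2,3\}$ and two with label pair $\{1,4\}$. In every case the two edges of a family with a given label pair form the boundary of a \mobius band in $M$. They are not parallel in $F$, since $M$ contains no projective plane.

\begin{lemma}\label{lem:all}
The edges at $v$ represent all $12$ classes in \eqref{eq:quad}.
\end{lemma}

\begin{proof}
Fix a type and one of its label pairs $\{x,y\}$. Suppose there are $b$ families of this type, running to vertices $w_1,\dots,w_b$. Let $e_j$ and $e_j'$ be the edges of the $j$th family with labels $x$ and $y$ at $v$ respectively. By Lemma~\ref{lem:width}(1), the $e_j$ lie in $b$ distinct classes, and so do the $e'_j$.

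Suppose these $2b$ edges lie in only $b$ classes. Then there is a permutation $\pi$ such that $e_j$ is parallel in $F$ to $e'_{\pi(j)}$. By \eqref{eq:step},
\[
w_j-v=v-w_{\pi(j)}\quad\text{in }\Z/u .
\]
The $w_j$ are distinct, so $\pi$ is an involution. It has no fixed point, because $e_j$ and $e_j'$ are not parallel in $F$. Hence $b$ is even.

There are five families in all, so for one of the two types $b$ is odd. Each of the two label pairs of that type accounts for at least $b+1$ classes. The total is therefore at least $2\cdot5+2=12$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:five}]
Let $f$ be the union of the ten bigons in $H_B$ at $v$. By a bridge disk we mean a properly embedded disk in $H_B\cap E$ whose boundary meets $\bdry E$ in a single spanning arc of one of the two annuli. One exists because $\hatF$ is a thick level.

Choose a bridge disk $D$ transverse to $f$, with its spanning arc disjoint from the corners of $f$, and with $|D\cap f|$ minimal. Surgery of $D$ along an innermost or outermost disk in $f$ shows that $D\cap f$ contains no closed curve and no arc with both ends on the same edge. So each arc of $D\cap f$ joins the two edges of a bigon.

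If there is such an arc, take one that is outermost in $D$ and cuts off a subdisk missing the spanning arc. This subdisk, together with half of the bigon, is a bridge disk that can be pushed off $f$. By minimality, $D\cap f$ is empty.

The arc $D\cap F$ joins the two ends of an arc $\kappa$ of $K\cap H_B$, and it misses all the edges at $v$. By Lemma~\ref{lem:all} and \eqref{eq:quad}, it lies either between two parallel edges or in a quadrilateral whose corners are alternately at odd and even vertices. It joins an odd vertex to an even one, so it is parallel in $F$ to an edge $e$ at $v$. Hence the loop $\kappa\cup e$ is null-homotopic in $H_B$.

The label pair of $e$ is $\{1,2\}$ or $\{3,4\}$, so $e$ lies on an SC in $H_B$. The corresponding \mobius band has $\kappa$ as a spanning arc, and $\kappa\cup e$ is homotopic to its core. That core is non-zero in $H_1(H_B)$, a contradiction.
\end{proof}

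\section{$0$-bridge knots and cables}\label{sec:cables}

If $K$ lies on a Heegaard surface, its surface slope $\sigma$ satisfies $\Delta(\sigma,\gamma)=1$. Filling $E$ along any other slope at distance one from $\sigma$ amounts to regluing the two handlebodies by a power of the Dehn twist along $K$. The new core again lies on the Heegaard surface, with surface slope $\sigma$.

\begin{lemma}\label{lem:level}
Suppose $K'$ is non-cabled and $K$ lies on a genus $2$ Heegaard surface $\hatP$ of $M$, with surface slope $\sigma$ satisfying $\Delta(\sigma,\mu)\ge2$. Then either $K'$ has tunnel number one, or $K'(\sigma)$ is toroidal and $\Delta(\sigma,\mu)\le3$.
\end{lemma}

\begin{proof}
As $\sigma$ is not the slope of a Seifert surface, $K$ does not separate $\hatP$. So $P=\hatP\cap E$ is a twice-punctured torus.

If $P$ is compressible, then one of the handlebodies has an essential disk missing $K$. Cutting along it puts $K$ on the boundary of a solid torus, around which it winds $n$ times. Then $\sigma$ is an $n$th power in $\pi_1(E)$. Since $\bdry E$ is incompressible, $n\neq0$, and (F1) gives $n=1$. Thus $K$ is a core of the handlebody, and $K'$ has tunnel number one.

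If $P$ is incompressible, (F3) applied to both handlebodies shows that $P$ caps off to an incompressible separating torus in $K'(\sigma)$. Not being an annulus, $P$ is also boundary incompressible. By \cite[Lemma 4.4]{Ga} it belongs to an essential pair. Proposition~\ref{prop:count}, for the slope $\sigma$ and $g=1$, gives $\Delta(\sigma,\mu)\le3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:class}]
Either condition gives a genus $2$ splitting of $M$, and by (F2) the genus cannot be smaller.

Conversely, suppose $M$ has genus $2$. By Theorem~\ref{thm:genus}, $K$ lies on a genus $2$ Heegaard surface, with surface slope $\sigma$ say. Here $\sigma\ne\mu$, since $\Delta(\sigma,\gamma)=1$. If $\Delta(\sigma,\mu)=1$, then (2) holds by the remark that opens this section.

Otherwise Lemma~\ref{lem:level} shows that $K'$ has tunnel number one or has a non-integral toroidal surgery. A hyperbolic knot with such a surgery is an Eudave-Mu\~noz knot, and these have tunnel number one \cite{GL4}.
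\end{proof}

For cable knots we use the following part of Kobayashi's classification \cite{Ko}. Suppose a closed orientable Haken manifold of Heegaard genus $2$ has a non-trivial canonical torus decomposition, all of whose tori separate. Then one of the following holds.
\begin{itemize}
\item[(a)] There are two pieces $M_1$ and $M_2$. The piece $M_1$ has a Seifert fibration such that filling $M_2$ along the fiber gives a manifold of genus at most $1$. This manifold is $S^3$ unless $M_1$ fibers over the disk.
\item[(b)] There are three pieces. The two end pieces fiber over the disk with two exceptional fibers. The middle piece is the exterior of a $2$-bridge link whose meridians are the fibers of the end pieces.
\end{itemize}

Let $K'$ be the $(a,b)$-cable of a non-trivial knot $J$, where $b\ge2$ is the winding number. Put $m=\Delta(\gamma,ab)=|p-qab|$, which is non-zero when $q\ge2$. Let $Y$ be the result of filling the cable space along $\gamma$, so that $M=Y\cup E(J)$, where $E(J)$ is the exterior of $J$. By \cite{Go83}, $Y$ fibers over the disk with fibers of orders $b$ and $m$, the latter being $K$. In the coordinates of $J$, the regular fiber has slope $a/b$ and the rational longitude of $Y$ has slope $\gamma'=p/(qb^2)$.

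\begin{lemma}\label{lem:toroidal}
If $q\ge2$, $m\ge2$, and $M$ has a genus $2$ splitting, then $K'$ has tunnel number one.
\end{lemma}

\begin{proof}
The fibration of $Y$ is unique unless $b=m=2$. In that case there is a second one, over the \mobius band, whose fiber is the rational longitude $\gamma'$. Neither $a/b$ nor $\gamma'$ is integral or meridional. If the piece of $E(J)$ containing $\bdry E(J)$ is Seifert fibered, its fiber is integral or meridional. Hence $Y$ is a piece of the canonical decomposition of $M$. All tori separate, as $H_1(M)$ is finite.

We show that $J$ is a torus knot whose fiber slope is at distance one from $a/b$. Suppose first that (a) holds with $M_1=Y$. The fibration is the one over the disk, because $J(\gamma')\ne S^3$ by \cite{GL2}. So $J(a/b)$ has genus at most $1$.

The same is true in case (b). There, filling the middle piece along $a/b$ gives a solid torus for which the fiber of the remaining piece is a longitude.

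In both cases the Cyclic Surgery Theorem \cite{CGLS} shows that $J$ is a torus knot. Its fiber slope is at distance one from $a/b$, since otherwise $J(a/b)$ would have three exceptional fibers.

Finally suppose that (a) holds with $M_2=Y$. Then $E(J)$ is Seifert fibered, so $J$ is a torus knot. Filling $Y$ along its fiber slope gives a manifold of genus at most $1$, which again forces distance one.

Thus $K'$ is a $(brs\pm1,b)$-cable of an $(r,s)$-torus knot. Such knots have tunnel number one \cite{MoS}.
\end{proof}

\begin{prop}\label{prop:cable}
Suppose $K'$ is trivial, a torus knot or a cable knot, $\Delta\ge6$, and $M$ has a genus $2$ splitting. Then $K$ is $0$-bridge for some genus $2$ splitting.
\end{prop}

\begin{proof}
If $K'$ has tunnel number at most one, then $K$ is a core of a genus $2$ splitting and hence is $0$-bridge. This covers the trivial knot, the torus knots and, by Lemma~\ref{lem:toroidal}, the cables with $m\ge2$.

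So let $m=1$, that is, $p=qab\pm1$. Then $Y$ is a solid torus and $M=J(\gamma')$. The knot $K$ is a regular fiber of $Y$, so it is isotopic into $\bdry Y$. It suffices to show that $J$ has tunnel number one. For then adding a $1$-handle to $Y$ gives a genus $2$ Heegaard handlebody of $M$, and $K$ is isotopic into its boundary.

For every integer $n$ we have
\begin{equation}\label{eq:far}
\Delta(\gamma',n)=|qb(a-nb)\pm1|\ge qb-1\ge11 .
\end{equation}
If $J$ is a torus knot, it has tunnel number one. If $J$ is a cable of a non-trivial knot, then \eqref{eq:far} lets us apply Lemma~\ref{lem:toroidal} to $J$ and $\gamma'$.

Otherwise $J$ is non-cabled. The denominator of $\gamma'$ is at least $24$, so by Theorem~\ref{thm:genus} the core of $Y$ lies on a genus $2$ Heegaard surface of $M$. Its surface slope $c/d$, with $d\ge0$, satisfies $|dp-cqb^2|=1$. Hence $d\equiv\pm1\pmod{qb}$. By \eqref{eq:far}, $d\ne1$, so $d\ge11$. Lemma~\ref{lem:level} now shows that $J$ has tunnel number one.
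\end{proof}

\end{document}
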